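\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\QQ}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title{Matroid $h$-vectors in rank five and on large ground sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanley conjectured that every matroid $h$-vector is a pure
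$O$-sequence. We prove this for all matroids of rank at most 5, by a
construction that needs no computer verification. In each fixed rank,
we also prove it for all but finitely many of the matroids that have no
loops, no coloops and no three elements in series. In ranks up to 10
the last hypothesis can be dropped. Finally, the stronger conjecture
through which Klee and Samper settled rank 4 is shown to fail in rank 5.
\end{abstract}

\maketitle

\section{Introduction}

The independent sets of a matroid form a Cohen-Macaulay complex, so its
$h$-vector counts the monomials of some order ideal by degree. In 1977
Stanley predicted that the order ideal can be taken to be pure.

\begin{conjecture}[\cite{St}]\label{conj}
Every matroid $h$-vector is a pure $O$-sequence.
\end{conjecture}

The conjecture is known for several classes, among them cographic,
cotransversal and paving matroids, truncations, and matroids of corank
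2 or on at most nine elements; see \cite{CKV,DKK,Me,MNRV,Oh1} and the
introduction of \cite{Oh2}. H\`a, Stokes and Zanello \cite{HSZ} proved
it in rank 3, and a second proof is in \cite{DKK}. Klee and Samper
\cite{KS} settled rank 4 with the help of a computer, and Oh \cite{Oh2}
recently gave a new proof of their theorem. As far as we know, no
higher rank had been settled.

We prove Conjecture~\ref{conj} for \emph{all matroids of rank at most 5}
(Theorem~\ref{thm:five}). We start from the decomposition of the
$h$-vector relative to a basis used in \cite{KS}. As in \cite{KS,Oh2},
we then look for small order ideals that fit together. Klee and Samper
conjectured that the resulting order ideal can be chosen to have pure
restrictions, but this is false in rank 5 (Example~\ref{ex:KS}). We
instead reserve a few variables to extend the monomials of low degree.

Our second result concerns every rank. For each $d$, the conjecture
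holds for \emph{all sufficiently large matroids of rank $d$} without
loops or coloops whose series classes satisfy a mild condition
(Theorem~\ref{thm:large}). The condition holds if no three elements are
in series, and so for cosimple and for 3-connected matroids. For
$d\le 10$ no condition is needed (Corollary~\ref{cor:ten}). Here we
follow the proposal of \cite{HSZ} to argue through properties of pure
$O$-sequences, and deduce the result from a numerical criterion proved
in Section~\ref{sec:crit}. Conjecture~\ref{conj} itself remains open,
and we end the paper by describing what our methods leave out.

\section{Definitions and preliminary results}

We use the terminology of \cite{Ox} for matroids and of \cite{BH} for
commutative algebra. A vector $(h_0,h_1,\dots)$ is identified with the
polynomial $\sum h_it^i$, and we set $[a]=1+t+\dots+t^{a-1}$.

\subsection*{Order ideals and pure $O$-sequences}
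An \emph{order ideal} is a finite nonempty set of monomials closed
under taking divisors. It is \emph{pure} if its maximal monomials have
equal degree, and its \emph{$h$-vector} counts its monomials by degree.
The $h$-vectors of (pure) order ideals are the \emph{(pure)
$O$-sequences}. The $h$-vector of the set of divisors of a monomial
$\beta=\prod y_i^{b_i}$ is $D_\beta=\prod[b_i+1]$. We write
$\Delta h_i=h_i-h_{i-1}$, and call $(h_0,\dots,h_r)$
\emph{differentiable} if $(1,\Delta h_1,\dots,\Delta h_r)$ is an
$O$-sequence.

Order the monomials of each degree in $y_1,y_2,\dots$ by letting
$\mu$ precede $\mu'$ if the last variable whose exponents differ has
the smaller exponent in $\mu$. We use Macaulay's theorem in the
following form \cite[Section 4.2]{BH}.

\begin{lemma}\label{macaulay}
For nonnegative integers $p_0=1,p_1,\dots,p_r$ the following are
equivalent: they form an $O$-sequence; they begin the Hilbert function
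of a standard graded algebra; the first $p_i$ monomials of each degree
$i\le r$ form an order ideal; $p_{i+1}\le p_i^{\langle i\rangle}$ for
$1\le i<r$. For fixed $i$, the Macaulay bound satisfies
$(i+1)!\,p^{\langle i\rangle}\sim(i!\,p)^{(i+1)/i}$ as $p\to\infty$.
\end{lemma}

\subsection*{Matroids and their $h$-vectors}
Let $M$ be a matroid of rank $d$ on a set $E$, with $f_i$ independent
sets of size $i$. Its \emph{$h$-vector} is
\begin{equation}\label{eq:h}
h(M)=\sum_{I\text{ independent}}t^{|I|}(1-t)^{d-|I|}.
\end{equation}
It is unchanged by deleting loops and coloops, and its degree is $d$
minus the number of coloops. A \emph{parallel pair} is a circuit of
size 2. If $M$ has $d+c$ nonloops and $p$ parallel pairs, then
\begin{equation}\label{eq:h12}
h_1=c,\qquad h_2=\binom{c+1}{2}-p.
\end{equation}
The next lemma is one of Mason's conjectures, now a theorem.

\begin{lemma}[\cite{ALOV,BrH,HSW}]\label{mason}
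The ratios $\rho_i=if_i/f_{i-1}$ satisfy
$\rho_1\ge\rho_2\ge\dots\ge\rho_d$.
\end{lemma}

\subsection*{Series classes}
Suppose that $M$ has no coloops. Its \emph{series classes} are the
parallel classes of the dual matroid, and a circuit that meets a series
class contains it. The last assertion below is due to Chari \cite{Ch}.

\begin{lemma}\label{series}
Let $A$ be a series class of $M$, with $|A|=a$. Then $M\setminus A$ and
$M/A$ have no coloops, $\rk(M\setminus A)=d-a+1$, and
\[
h(M)=\begin{cases}
[a]\,h(M\setminus A)+t^a\,h(M/A)&\text{if $A$ is independent},\\
[a]\,h(M\setminus A)=[a]\,h(M/A)&\text{otherwise (then $A$ is a circuit).}
\end{cases}
\]
Consequently, $h(M)$ is a sum of terms $t^sD_\beta$ with
$s+\deg\beta=d$.
\end{lemma}

\begin{proof}
The first assertions follow by duality. A set $I\not\supseteq A$ is
independent exactly when $I\setminus A$ is. Splitting \eqref{eq:h}
according to whether $I\supseteq A$ gives the formula, and the last
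assertion follows by induction on $|E|$.
\end{proof}

\section{A criterion for pure $O$-sequences}\label{sec:crit}

In this section we show that a vector is a pure $O$-sequence if it
begins differentiably and ends close to a large multiple of a suitable
polynomial. The result will be used in Section~\ref{sec:large}.

Fix $1\le r\le d$. A \emph{block starting in degree $j$} is a
polynomial
\[
\Bigl(\sum_{i=j}^m\binom mi t^i\Bigr)D_\beta,
\qquad\text{where } 1\le j\le m\le d \text{ and } \deg\beta=d-m.
\]
It is \emph{plain} if $m=j$, so that it equals $t^jD_\beta$. We call
$g=\sum g_it^i$ \emph{$r$-flexible} if $g_r=1$ and $g$ is a linear
combination, with positive real coefficients, of blocks starting in
degrees at least $r$, in such a way that:
\begin{enumerate}[(a)]
\item for each $j=r,\dots,d$, a plain block starting in degree $j$ occurs;
\item the coefficients of the blocks that are not plain add up to at
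most $10^{-d}$.
\end{enumerate}

\begin{proposition}\label{crit}
For every $r$-flexible $g$ there is $\varepsilon>0$ such that an integer
vector $(1,h_1,\dots,h_d)$ is a pure $O$-sequence whenever
\begin{enumerate}[{\rm(i)}]
\item $(h_0,\dots,h_r)$ is differentiable;
\item $h_{r-1}\le\varepsilon h_r$;
\item $|h_i-g_ih_r|\le\varepsilon h_r$ for $r<i\le d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $g=\sum\lambda_\alpha\Phi_\alpha$ as in the definition, and set
$H=h_r$. We take $\varepsilon$ small, so $H\ge1/\varepsilon$ is large.
Implied constants depend only on this expression for $g$.

We begin with the degrees up to $r$, using the cone construction of
\cite[Section 3]{BMMNZ}. Take the first $\Delta h_i$ monomials of each
degree $i\le r$ in $y_1,y_2,\dots$, and let $\cC$ consist of their
products, of degree at most $r$, with powers of a new variable $y_0$.
By Lemma~\ref{macaulay}, $\cC$ is an order ideal with $h$-vector
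$(h_0,\dots,h_r)$. It is closed under replacing a variable by an
earlier one. It contains all monomials of degree at most $r$ in
$y_0,\dots,y_v$, where $v$ is the largest integer with
$\binom{v+r-1}{r}\le\Delta h_r$.

Let $X=\{y_0,\dots,y_d\}$. We may assume that the monomial $\beta$ of
each block is in the variables $X$. Let $T$ be the set of monomials of
degree $r$ in $\cC$ that involve no variable of $X$. At most
$(d+1)h_{r-1}$ monomials of degree $r$ in $\cC$ lie outside $T$.

Choose disjoint sets $Y_r,\dots,Y_d\subseteq\{y_{d+1},\dots,y_v\}$
with $|Y_r|=\lfloor v/2\rfloor$ and, for $j>r$,
\[
|Y_j|=O(H^{1/j}),\qquad
4^{-d}\binom{|Y_j|}{j}\ge 2H\sum_\alpha\lambda_\alpha .
\]
There is room for them, because $v$ has order $H^{1/r}$. For small
$\varepsilon$ we also have $4^{-d}\binom{|Y_r|}{r}\ge10^{-d}H$.

Let $\Omega$ be the order ideal generated by the following monomials of
degree $d$:
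\begin{itemize}
\item $\mu y_0^{d-r}$, for $\mu\in\cC\setminus T$ of degree $r$;
\item $\mu\nu$, where $\mu$ is either a proper divisor of a member of
$T$ or a monomial of degree $j-1$ in $Y_j$ for some $j>r$, and $\nu$ is
any monomial in $X$ of degree $d-\deg\mu$.
\end{itemize}
By the properties of $\cC$, the monomials of $\Omega$ of degree at most
$r$ lie in $\cC$, and they include all of $\cC\setminus T$. The entries
of the $h$-vector $\omega$ of $\Omega$ are $O(\varepsilon H+H^{1-1/d})$.

Next we choose integers $n_\alpha$ such that
$\omega+\sum n_\alpha\Phi_\alpha$ has coefficient $h_i$ in each degree
$i\ge r$. Single out one plain block starting in each of the degrees
$r,\dots,d$, and put $n_\alpha=\lfloor\lambda_\alpha H\rfloor$ for all
other blocks. The remaining $n_\alpha$ are determined by a unitriangular
system over the integers. By (iii) they equal
$\lambda_\alpha H+O(\varepsilon H+H^{1-1/d})$, so
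$0\le n_\alpha\le2\lambda_\alpha H$ for all $\alpha$.

It remains to realize $n_\alpha$ copies of each block. Set aside the
plain blocks starting in degree $r$. For each copy of any other block,
with parameters $j,m,\beta$, choose an $m$-subset of $Y_j$, in such a
way that two subsets chosen in $Y_j$ share fewer than $j$ variables.
This can be done greedily. Indeed, a random $m$-subset shares $j$
variables with a given earlier subset with probability at most
$4^d/\binom{|Y_j|}{j}$, and we need at most $4^{-d}\binom{|Y_j|}{j}$
subsets. If $\mu$ is the product of the chosen variables, add
$\mu\beta$ and its divisors to $\Omega$. A divisor $\mu'\beta'$, with
$\mu'\mid\mu$ and $\beta'\mid\beta$, is already in $\Omega$ if
$\deg\mu'<j$. Otherwise it is not in $\Omega$ and arises from no other
copy. So the $h$-vector grows by exactly the block in question.

All monomials of degree $r$ obtained so far are in $\cC$. Those of
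$\cC$ that are still absent lie in $T$. By the equation in degree $r$,
there are as many of them as there are copies of plain blocks starting
in degree $r$. Match the two sets, and add $\tau\beta$ and its divisors
whenever $\tau\in T$ is matched with $t^rD_\beta$. This adds exactly
$t^rD_\beta$. The resulting order ideal is generated in degree $d$ and
has $h$-vector $(1,h_1,\dots,h_d)$.
\end{proof}

\section{Stanley's conjecture for rank 5}\label{sec:five}

Let $Q$ be a basis of $M$. In this section $U$ and $W$ always denote
independent subsets of $E\setminus Q$. Put $\Gamma_U=(M/U)|Q$. Grouping
the terms of \eqref{eq:h} by $I\setminus Q$ gives the decomposition of
Klee and Samper \cite[Section 3]{KS}:
\begin{equation}\label{eq:KS}
h(M)=\sum_U t^{|U|}\,h(\Gamma_U).
\end{equation}
Until Theorem~\ref{thm:five}, $M$ has rank 5 and no loops or coloops.

\begin{notation}
For $e\notin Q$, let $S(e)\subseteq Q$ be the set for which $S(e)+e$ is
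a circuit. Put $S(U)=\bigcup_{e\in U}S(e)$ and $s(U)=|S(U)|$. Let
$L(U)=\cl(U)\cap Q$, and let $p(U)$ be the number of parallel pairs of
$\Gamma_U$.
\end{notation}

\begin{remark}\label{facts}
We will use the following elementary facts.
\begin{enumerate}
\item $\Gamma_U$ has rank $5-|U|$, set of loops $L(U)$, and set of
coloops $Q\setminus S(U)$. Thus $h(\Gamma_U)$ has degree $s(U)-|U|$,
and $h_1(\Gamma_U)=|U|-|L(U)|$.
\item For $e\in U$, the set $S(e)$ is a union of circuits of $\Gamma_U$.
\item If $C$ is a circuit of $\Gamma_U$, then $U\cup C$ contains a
unique circuit of $M$. Call its intersection with $U$ the \emph{source}
of $C$. For $W\subseteq U$, the set $C$ is a circuit of $\Gamma_W$
exactly when $W$ contains the source. In particular,
$L(W\cap W')=L(W)\cap L(W')$ for $W,W'\subseteq U$.
\item For $W\subseteq U$, a parallel pair of $\Gamma_W$ is either a
parallel pair of $\Gamma_U$ or a subset of $L(U)$.
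\item Let $w\in U$ and $q\in S(w)\setminus S(U-w)$. The hyperplane
$\cl(Q-q)$ contains $U-w$ but not $w$. Hence
$\Gamma_U\setminus q=\Gamma_{U-w}\setminus q$ and $L(U-w)=L(U)-q$, and
every circuit in $Q\cup U$ through $w$ contains $q$.
\end{enumerate}
\end{remark}

Since $M$ has no coloops, the sets $S(e)$ cover $Q$. Fix a minimal set
$Z\subseteq E\setminus Q$ with $\bigcup_{z\in Z}S(z)=Q$, and order
$E\setminus Q$ so that the elements of $Z$ come last. We call
$w\in U\cap Z$ a \emph{pendant} of $U$ if $S(w)\setminus S(U-w)$ is
nonempty, and we call the elements of this set \emph{private} to $w$.
A pendant of $U$ is a pendant of each subset of $U$ containing it. By
minimality, if $U\subseteq Z$ then every element of $U$ is a pendant.

We are going to build an order ideal with $h$-vector $h(\Gamma_U)$ in
the variables $x_e$, $e\in U$. It can involve only $|U|-|L(U)|$ of
them, and the first lemma decides which ones to leave out.

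\begin{lemma}\label{K}
For $|U|\le4$ there are sets $K(U)\subseteq U$ with $|K(U)|=|L(U)|$ such
that:
\begin{enumerate}[{\rm(K1)}]
\item $K(W)\subseteq K(U)$ whenever $W\subseteq U$;
\item $K(U)-w=K(U-w)$ whenever $w$ is a pendant of $U$;
\item if $|U|\le3$, and $e\in U$ is spanned by $L(U)$ together with the
elements of $U\setminus Z$ that precede $e$, then $e\in K(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given (K1) and the cardinalities, Remark~\ref{facts}(5) shows that (K2)
amounts to the following: $w\in K(U)$ whenever a private element of $w$
lies in $L(U)$. Also, (K1) and Remark~\ref{facts}(3) give, for subsets
$W,W'$ of one independent set,
\begin{equation}\label{eq:mono}
L(W)\subseteq L(W')\quad\Longrightarrow\quad
K(W)=K(W\cap W')\subseteq K(W').
\end{equation}

Let $K^0(U)$ be the set of $e\in U$ that are spanned by $L(U)$ together
with the elements of $U$ preceding $e$. Its complement in $U$ is a
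basis of $U$ in $M/L(U)$, so $|K^0(U)|=|L(U)|$. Clearly $K^0$ satisfies
(K1) and (K3).

Call a triple $U$ \emph{exceptional} if it has a pendant $w$ with a
private element $q$ such that $U+q$ is a circuit. Then $w$ is the only
pendant, since by Remark~\ref{facts}(5) this circuit would contain the
private elements of any other. In this case put $K(U)=K^0(U-w)+w$. For
all other $U$ with $|U|\le3$ put $K(U)=K^0(U)$.

Let $U$ be exceptional. A proper subset $W$ has $q\notin L(W)$, so
$L(W)\subseteq L(U-w)$, and (K1) follows from \eqref{eq:mono} for
$K^0$. Property (K2) is clear. For (K3) with $e\ne w$, note that $U-w$
and $L(U)-q$ lie in $\cl(Q-q)$. So $q$ is not needed to span $e$, and
$e\in K^0(U-w)$.

Now let $U$ be nonexceptional with $|U|\le3$, and let $q\in L(U)$ be
private to a pendant $w$. The source $W$ of $q$ contains $w$ and has at
most two elements. If $W=\{w,z\}$ with $z\in Z$, then $z$ is a pendant
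of $W$, and the circuit $W+q$ contains an element of $S(z)$. This is
impossible, as $q\notin S(z)$. Hence $w$ is the last element of $W$, so
$w\in K^0(U)$ and (K2) holds.

Finally, let $|U|=4$. Suppose first that $U$ has a pendant $w$, with a
private element $q$. Put $K(U)=K(U-w)+w$ if $q\in L(U)$, and
$K(U)=K(U-w)$ otherwise. If $w\in W\subsetneq U$, then
$K(W)-w=K(W-w)\subseteq K(U-w)$, and $w\in K(W)$ only if $q\in L(W)$.
This gives (K1). If another pendant $w'$ has a private element
$q'\in L(U)$, then $q'\in L(U-w)$, so $w'\in K(U-w)$. This gives (K2).

If $U$ has no pendant, it suffices to show that
$K'=\bigcup_{W\subsetneq U}K(W)$ has at most $|L(U)|$ elements. This is
clear if $|L(U)|=4$. It is also clear if $U$ contains no exceptional
triple, for then $K'\subseteq K^0(U)$. So assume that $|L(U)|\le3$ and
that $W_1\subset U$ is exceptional, with $w$ and $q$ as above. The only
proper subset $W$ of $U$ with $q\in L(W)$ is $W_1$. Hence $K'$ is the
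union of $\{w\}$ and of the sets $K(W)$ with $L(W)\subseteq L(U)-q$.
As $|L(U)-q|\le2$, either one of these $W$ has $L(W)=L(U)-q$, or each
has $|L(W)|\le1$. In both cases \eqref{eq:mono} shows that these sets
$K(W)$ contain at most $|L(U)|-1$ elements altogether.
\end{proof}

Put $V(U)=U\setminus K(U)$, with $V(U)=\emptyset$ if $|U|=5$. Our aim
is to find sets $\cO_U$ such that:
\begin{enumerate}[(O1)]
\item $\cO_U$ is a pure order ideal in the variables $x_e$,
$e\in V(U)$, with $h$-vector $h(\Gamma_U)$;
\item for $e\in U$, each monomial of $\cO_U$ not involving $x_e$ lies in
$\cO_{U-e}$;
\item $\cO_{U-w}\subseteq\cO_U$ whenever $w$ is a pendant of $U$.
\end{enumerate}
We take $\cO_\emptyset=\{1\}$ and
$\cO_{\{e\}}=\{1,x_e,\dots,x_e^{s(e)-1}\}$. A \emph{quadric} is a
monomial of degree 2. A quadric in the variables of $V(W)$ is
\emph{missing in $W$} if it is not in $\cO_W$. By (O1) and
\eqref{eq:h12}, exactly $p(W)$ quadrics are missing in $W$.

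The next lemma uses the staircases familiar from the case of corank 2
(see \cite{CKV,DKK}). What matters for us is the order of the steps.

\begin{lemma}\label{pairs}
For pairs $W=\{e<f\}$ there are $\cO_W$ satisfying {\rm(O1)--(O3)} and,
if $K(W)=\emptyset$, also the following.
\begin{enumerate}[{\rm(Q1)}]
\item Suppose that $x_ex_f$ is missing. Then $S(e)\setminus S(f)$ and
$S(f)\setminus S(e)$ have at most one element each. Moreover, either
$s(W)=p(W)=3$, or $W\subseteq Z$ and the union of these two sets is a
parallel pair of $\Gamma_W$.
\item If $p(W)=1$ and $x_v^2$ is missing, then either $s(v)=2$, or
$v=f$ and $e\notin Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $V(W)=\emptyset$, take $\cO_W=\{1\}$; then (O3) follows from (K2).

Suppose $V(W)=\{v\}$. Besides its loop, $\Gamma_W$ has a single circuit
$C$, and we take $\cO_W=\{1,x_v,\dots,x_v^{|C|-1}\}$. By (K3),
$S(v)\not\subseteq L(W)$. So $S(v)\supseteq C$ by
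Remark~\ref{facts}(2), which gives (O2). Let $w$ be a pendant. If
$w=v$, then $\cO_{W-w}=\{1\}$ by (K2). If $w\ne v$, then $s(v)\ge2$,
and $S(v)$ is a circuit of $\Gamma_W$ by Remark~\ref{facts}(5), so
$C=S(v)$. Thus (O3) holds.

Suppose $V(W)=W$, and put $s=s(W)$. The dual of $\Gamma_W|S(W)$ is
loopless of rank 2. Let $A_1,\dots,A_k$ be its parallel classes, of
sizes $a_1,\dots,a_k$. The circuits of $\Gamma_W$ are the sets
$S(W)\setminus A_i$, so \eqref{eq:h} gives
\[
(1-t)^2h(\Gamma_W)=1-\sum_{i=1}^k t^{s-a_i}+(k-1)t^s.
\]
Let $\cO_W$ consist of the monomials divisible by none of
\[
m_i=x_e^{\,a_1+\dots+a_{i-1}}\,x_f^{\,a_{i+1}+\dots+a_k},
\qquad 1\le i\le k.
\]
Each $m_i$ has degree $s-a_i\ge2$, and consecutive ones have least
common multiple of degree $s$. So (O1) holds for any numbering of the
classes.

By Remark~\ref{facts}(2), each of $P_e=S(e)\setminus S(f)$ and
$P_f=S(f)\setminus S(e)$ is empty or a class. Number the classes so
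that $A_k=P_f$ if $P_f\neq\emptyset$. If $W\subseteq Z$, let $A_1=P_e$.
Otherwise let $A_1$ be a largest class other than $P_f$. The pure
powers among the $m_i$ are $x_f^{s-a_1}$ and $x_e^{s-a_k}$, and we have
$a_1\ge|P_e|=s-s(f)$ and $a_k\ge|P_f|=s-s(e)$. This gives (O2). If $f$
is a pendant, the second inequality is an equality. If $e$ is a
pendant, then $W\subseteq Z$ and the first is an equality. This gives
(O3).

If $x_ex_f$ is missing, then $k=3$ and $a_1=a_3=1$, and $A_1\cup A_3$
is a parallel pair. Unless $W\subseteq Z$, we also have $a_2\le a_1$,
so $s=p(W)=3$. This proves (Q1). If $x_f^2$ is missing and $e\in Z$,
then $s(f)=s-a_1=2$. If $x_e^2$ is missing and $P_f\ne\emptyset$, then
$s(e)=s-a_k=2$. If $x_e^2$ is missing and $P_f=\emptyset$, then
$a_1\ge a_k$, so $x_f^2$ is missing too and $p(W)\ge2$. This proves
(Q2).
\end{proof}

\begin{lemma}\label{rest}
For $|U|\ge3$ there are $\cO_U$ satisfying {\rm(O1)--(O3)}.
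\end{lemma}

\begin{proof}
If $|U|\ge4$, or if $|U|=3$ and $s(U)\le4$, then $h(\Gamma_U)$ has
degree at most 1. So does $h(\Gamma_{U-w})$ for each pendant $w$, and
it has degree 0 if $|U|=5$. We take
$\cO_U=\{1\}\cup\{x_e:e\in V(U)\}$ and apply (K1) and (K2).

So let $|U|=3$ and $s(U)=5$. Then $\Gamma_U$ has rank 2 and no coloops.
Put $b=h_2(\Gamma_U)$. Call a quadric in the variables of $V(U)$
\emph{admissible} if it is missing in no pair $W\subset U$. Let $\cP$
be the set of pendants with exactly one private element, and let $G_0$
be the set of quadrics lying in $\cO_{U-w}$ for some $w\in\cP$. For
other pendants $w$, the set $\cO_{U-w}$ contains no quadrics.

The members of $G_0$ are admissible. Indeed, their variables are in
$V(U)$ by (K2). Moreover, if $x_u^2\in\cO_{U-w}$, then
$x_u^2\in\cO_{\{u\}}\subseteq\cO_{\{u,w\}}$ by (O2) and (O3). It now
suffices to find a set $G\supseteq G_0$ of exactly $b$ admissible
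quadrics that \emph{covers} $V(U)$, meaning that each variable divides
one of them. We can then take
$\cO_U=\{1\}\cup\{x_e:e\in V(U)\}\cup G$.

\smallskip
\emph{Case 1: $V(U)=\{v\}$.} The three nonloops of $\Gamma_U$ form a
circuit, so $p(U)=0$ and $b=1$. We must show that $x_v^2$ is
admissible. Suppose that it is missing in a pair $W=\{u,v\}$. Then
$p(W)\ge1$. By Remark~\ref{facts}(4), $L(U)$ is the only parallel pair
of $\Gamma_W$, and so $\Gamma_W$ has no loops. Apply (Q2). If $s(v)=2$,
then $S(v)=L(U)$, and $v\in K(U)$ by (K3). Otherwise $u<v$ and
$u\notin Z$. The source of the parallel pair is not $\{u\}$, since
$x_u^2$ would then be a second missing quadric. Hence
$v\in\cl(L(U)+u)$, and again $v\in K(U)$ by (K3). Both conclusions
contradict $v\in V(U)$.

\smallskip
In the remaining cases $|L(U)|\le1$. So every parallel pair of
$\Gamma_W$, for $W\subset U$, is a parallel pair of $\Gamma_U$.

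\smallskip
\emph{Case 2: $V(U)=\{u,v\}$ and $K(U)=\{k\}$.} The parallel classes of
$\Gamma_U$ have sizes $(1,1,1,1)$, $(2,1,1)$ or $(2,2)$, and
$b=3-p(U)$.

If $k\in\cP$, then by (K2) its private element is the loop of
$\Gamma_U$, and $h(\Gamma_U)=h(\Gamma_{U-k})$. Let $G$ be the set of
quadrics of $\cO_{U-k}$. If also $v\in\cP$, the only possible quadric
of $\cO_{U-v}$ is $x_u^2$, and then
$x_u^2\in\cO_{\{u\}}\subseteq\cO_{\{u,v\}}$. The same holds with $u$
and $v$ exchanged, so $G\supseteq G_0$.

Now let $k\notin\cP$, so that $G_0\subseteq\{x_u^2,x_v^2\}$. Suppose
first that $p(U)\le1$. Any two quadrics cover $V(U)$, so we only need
to see that at most $p(U)$ quadrics are inadmissible. This is clear
unless $\Gamma_U$ has a parallel pair whose source is a singleton
$\{e\}$. In that case $s(e)=2$, and one quadric is missing in each of
the two pairs $W$ containing $e$. This quadric is $x_e^2$ unless
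$e\in K(W)$. We cannot have $e\in K(W)$ for both pairs, because
$L(\{e\})=\emptyset$. If it holds for one of them, then $e\notin V(U)$,
so $x_e^2$ does not count. Hence at most one quadric is inadmissible.

Suppose that $p(U)=2$. A quadric in $G_0$ would give a 3-element
circuit of $\Gamma_{U-w}$ for some $w\in\cP$. By Remark~\ref{facts}(5)
this would be a circuit of $\Gamma_U$, which has none of that size. So
$G_0=\emptyset$, and we take $G=\{x_ux_v\}$. If this quadric were
missing in $\{u,v\}$, then by (Q1) the set $S(u)$ would contain exactly
one element of a parallel pair of $\Gamma_U$. That pair is a connected
component of $\Gamma_U$, contradicting Remark~\ref{facts}(2).

\smallskip
\emph{Case 3: $V(U)=U$.} The parallel classes of $\Gamma_U$ have at
most three elements, and $b=6-p(U)\ge2$. Consider two pairs
$W,W'\subset U$ meeting in $\{e\}$. The matroids $\Gamma_W$ and
$\Gamma_{W'}$ have a common parallel pair exactly when $s(e)=2$, and
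then it is $S(e)$ and $x_e^2$ is missing in both pairs. By
inclusion-exclusion, at most $p(U)$ quadrics are inadmissible. It
therefore suffices to find \emph{at most} $b$ admissible quadrics that
include $G_0$ and cover $U$.

Suppose $|\cP|\ge2$. Then $G_0$ covers $U$, because $\cO_{U-w}$ is pure
of degree 2 for $w\in\cP$. By (O3), two of the pairs $U-w$ ($w\in\cP$)
that meet in $\{e\}$ share a missing quadric only if $s(e)=2$. So the
number of quadrics missing in these pairs equals the number of parallel
pairs of $\Gamma_U$ that avoid the private element of at least one
$w\in\cP$. If $|\cP|=3$, this number is $p(U)$. If $\cP=\{w,w'\}$, it
is at least $p(U)-1$, and $G_0$ also omits $x_wx_{w'}$. In both cases
$|G_0|\le b$.

Suppose $|\cP|\le1$. Then $U\not\subseteq Z$. Otherwise the three sets
of private elements would have sizes $2,2,1$ and would exhaust $Q$, so
some $e\in U$ would have $s(e)=1$, contrary to $L(U)=\emptyset$. Write
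$U=\{y,u,v\}$ with $y\notin Z$. We claim that two admissible quadrics
cover $U$. This is clear if $x_yx_u$ and $x_yx_v$ are admissible. If,
say, $x_yx_v$ is not, then $s(\{y,v\})=3$ by (Q1). Then $S(u)$ has two
elements outside $S(y)\cup S(v)$, so $x_ux_y$ and $x_ux_v$ are
admissible by (Q1). This proves the claim and settles the case
$\cP=\emptyset$. If $\cP=\{w\}$, then $G_0$ covers $U-w$. The private
element of $w$ lies in at most two parallel pairs, so
$|G_0|=3-p(U-w)\le b-1$. Add to $G_0$ an admissible quadric divisible
by $x_w$, which exists by the claim.
\end{proof}

We can now assemble the pieces. The \emph{support} of a monomial is the
set of those $e$ for which $x_e$ divides it.

\begin{theorem}\label{thm:five}
Stanley's conjecture holds for all matroids of rank at most 5. More
precisely, for any basis $Q$ of such a matroid, there is a pure order
ideal in the variables $x_e$, $e\notin Q$, in which all supports are
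independent and the monomials with support $U$ are counted by
$t^{|U|}h(\Gamma_U)$.
\end{theorem}

\begin{proof}
We may delete all loops and coloops. Suppose first that the rank is 5.
Put $x^U=\prod_{e\in U}x_e$ and
\[
\cO=\bigcup_U x^U\cO_U .
\]
By (O1) and (O2), $\cO$ is an order ideal with the required counts, and
its $h$-vector is $h(M)$ by \eqref{eq:KS}. Let $m\in\cO_U$. If
$s(U)=5$, then $x^Um$ divides a monomial of degree 5 in $\cO$, by (O1).
If $s(U)<5$, choose $w\in Z$ with $S(w)\not\subseteq S(U)$. Then $U+w$
is independent and has $w$ as a pendant, so $x_wx^Um\in\cO$ by (O3).
Hence $\cO$ is pure.

If the rank is $d<5$, take the direct sum with $5-d$ parallel pairs.
Put one element of each pair into $Q$, and let $U_0$ consist of the
others. In the order ideal $\cO$ just constructed, the variables of
$U_0$ have exponents at most 1. The set $\{m:x^{U_0}m\in\cO\}$ is then
as required.
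\end{proof}

\begin{example}\label{ex:KS}
Klee and Samper \cite[Conjecture 3.10]{KS} ask for an order ideal as in
Theorem~\ref{thm:five} whose restriction to the variables of each
independent set $U$ is again pure. This is impossible in rank 5. Let
$Q=\{q_1,\dots,q_5\}$ be a basis of $\mathbb F_2^5$, and adjoin the
vectors $e_i=q_i+\sum_{j=1}^5q_j$ for $i=1,2,3$. For $|U|=1,2,3$ we
find, respectively,
\[
h(\Gamma_U)=(1,1,1,1),\qquad (1,2,2,2),\qquad (1,3,2).
\]
The restriction to $x_i,x_j$ contains $x_i^4$ and $x_j^4$, and it has
just two monomials of degree 5, both divisible by $x_ix_j$. If it is
pure, these are $x_i^4x_j$ and $x_ix_j^4$, so $x_i^2x_j^2$ is absent.
Each of the three monomials $x_i\cdot x_1x_2x_3$ is present, and its
only possible multiple of degree 5 is $x_i^2\cdot x_1x_2x_3$. But only
two monomials of degree 5 may have full support.
\end{example}

Control of the supports gives results in higher rank as well. The
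argument is a version of the gluing in \cite[Section 2]{CKV}.

\begin{corollary}\label{stretch}
Let $M$ have rank $d$ and no coloops. Let $A_1,\dots,A_k$ be distinct
series classes, and let $e_i\in A_i$. If $\{e_1,\dots,e_k\}$ is
coindependent and $d-\sum(|A_i|-1)\le5$, then $h(M)$ is a pure
$O$-sequence.
\end{corollary}

\begin{proof}
Let $M'$ be obtained by contracting each $A_i-e_i$. It has rank at most
5 and a basis $Q$ avoiding the $e_i$. Put $a_{e_i}=|A_i|$, and $a_e=1$
for the other elements of $M'$ outside $Q$. A subset of $E$ is
independent exactly when we get an independent set of $M'$ by replacing
each whole class $A_i$ by $e_i$ and discarding proper parts of the
$A_i$. So, with $U$ and $\Gamma_U$ referring to $M'$, \eqref{eq:h}
gives
\[
h(M)=\sum_U\ \prod_{e\in U}t^{a_e}\prod_{e\notin Q\cup U}[a_e]\cdot
h(\Gamma_U).
\]
Take $\cO$ for $M'$ and $Q$ as in Theorem~\ref{thm:five}. The right
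side is the $h$-vector of the order ideal generated by the products of
$\prod_e x_e^{a_e-1}$ with the maximal monomials of $\cO$, and this
order ideal is pure.
\end{proof}

\section{Stanley's conjecture for large matroids}\label{sec:large}

We now fix the rank $d$ and let the number of elements grow. The plan
is to find a flat $F$, of some rank $r$, that contains all but boundedly
many elements, and to apply Proposition~\ref{crit} with
$g=t^rh(M/F)$. The first lemma shows when this $g$ is flexible.

\begin{lemma}\label{flex}
Let $r\ge1$, and let $N$ be a matroid of rank $d-r$ without coloops.
Suppose that its series classes can be listed as $A_1,A_2,\dots$ so that
\[
|A_i|-1\le r+\rk(A_1\cup\dots\cup A_{i-1})\quad\text{for all }i.
\]
Then $t^rh(N)$ is $r$-flexible.
\end{lemma}

\begin{proof}
We show by induction on the number of classes that $t^rh(N)$ is a
positive combination of blocks satisfying (a), with the sum in (b) as
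small as we like. If $N$ is empty, then $r=d$ and $t^d$ is a plain
block.

Otherwise let $A=A_1$ and $a=|A|$. For $j\ge r$ put $m=j+a-1$. Since
$j\ge a-1$, the numbers $\binom mi$ strictly decrease for
$j\le i\le m$. So for small $\eta>0$, the numbers $1-\eta\binom mi$ are
positive and strictly increasing, and
\begin{equation}\label{eq:fill}
t^j[a]=\eta\sum_{i=j}^m\binom mi t^i+\sum_{i=j}^m c_i\,t^i[m-i+1]
\qquad\text{with all }c_i>0.
\end{equation}
By Lemma~\ref{series}, $t^r[a]\,h(N\setminus A)$ is a sum of terms
$t^j[a]D_\beta$ with $j\ge r$ and $j+a-1+\deg\beta=d$. One of them has
$j=r$. Applying \eqref{eq:fill} to each term, we get a positive
combination of blocks that includes plain blocks starting in the
degrees $r,\dots,r+a-1$. The coefficients of the blocks that are not
plain tend to 0 with $\eta$.

If $A$ is independent, the rest of $t^rh(N)$ is $t^{r+a}h(N/A)$. If $A$
is a circuit, the plain blocks coming from $i=m$ in \eqref{eq:fill} add
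up to $t^{r+a-1}h(N/A)$, and we set aside a small positive multiple of
this sum. In both cases, induction applies to $N/A$, whose series
classes are $A_2,A_3,\dots$, with $r+\rk A$ in place of $r$. It
supplies plain blocks starting in all the remaining degrees.
\end{proof}

The next two lemmas provide differentiability. The first concerns
matroids with a large uniform part, for which Macaulay's bound may be
attained. Linear forms were used in related ways in \cite{CKV,Sw}.

\begin{lemma}\label{free}
For each $j\le d$ there is an integer $u_j>j$, depending only on $d$ and
$j$, with the following property. If a matroid $M$ of rank $d$ has
$u_j$ elements any $j$ of which are independent, then $(h_0,\dots,h_j)$
is differentiable.
\end{lemma}

\begin{proof}
Choose vectors $c(e)\in\QQ^{d+1}$, for $e\in E$, any $d+1$ of which are
linearly independent. Let $R=\QQ[\theta_0,\dots,\theta_d]$ act on the
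Stanley-Reisner ring $\QQ[N]$ of each minor $N$ of $M$ by
$\theta_i\mapsto\sum_e c_i(e)x_e$. Call a graded $R$-module
\emph{$j$-free} if its first Tor with $\QQ$ vanishes in degrees at most
$j$. This property is preserved by extensions, and it depends only on
the part of the module in degrees at most $j$.

Put $u_0=1$ and $u_j=d+1+j2^{u_{j-1}}$. We claim that $\QQ[N]$ is
$j$-free whenever $N$ has a set $Y$ of $u_j$ elements any $j$ of which
are independent. For $j=0$ this holds for every $N$. Let $j\ge1$. In
degrees at most $j$, the ring $\QQ[N|Y]$ is a polynomial ring in which
the $\theta_i$ are linearly independent, so it is $j$-free. Now add the
other elements of $N$ one at a time; loops change nothing. When a
nonloop $e$ is added to form $N'$, the kernel of
$\QQ[N']\to\QQ[N'\setminus e]$ is filtered by powers of $x_e$, with
quotients $\QQ[N'/e](-i)$ for $i\ge1$. So it suffices to show that
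$\QQ[N'/e]$ is $(j-1)$-free.

For $j=1$ this is automatic. For $j\ge2$, choose $u_{j-1}$ distinct
elements of $Y$ successively. At each step avoid the flats $\cl(I+e)$,
where $I$ runs over the sets of at most $j-2$ elements already chosen.
Each such flat contains at most $j-1$ elements of $Y$, so the choice is
possible. Any $j-1$ chosen elements are independent in $N'/e$, and the
claim follows by induction on $j$.

Thus a minimal free cover of $\QQ[M]$ over $R$ is an isomorphism in
degrees at most $j$. The Hilbert series of $\QQ[M]$ is $h(M)/(1-t)^d$,
so that of $\QQ[M]/(\theta_0,\dots,\theta_d)$ agrees with $(1-t)h(M)$
through degree $j$. Now apply Lemma~\ref{macaulay}.
\end{proof}

\begin{lemma}\label{diff}
Let $M$ be a loopless matroid of rank $d$. If $\rho_r\ge\kappa$, and
$\kappa$ is large enough in terms of $d$, then $(h_0,\dots,h_r)$ is
differentiable.
\end{lemma}

\begin{proof}
By Lemma~\ref{mason}, $f_{i-1}\le df_i/\kappa$ for $i\le r$. So by
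\eqref{eq:h},
\begin{equation}\label{eq:hf}
h_i=f_i\bigl(1+O(1/\kappa)\bigr),\qquad
\Delta h_i=f_i\bigl(1+O(1/\kappa)\bigr)\qquad(i\le r).
\end{equation}
In particular, $\Delta h_1,\dots,\Delta h_r$ are large. We must show
that $\Delta h_j\le(\Delta h_{j-1})^{\langle j-1\rangle}$ for
$2\le j\le r$. By Lemma~\ref{free}, we may assume that every set of
$u_j$ elements contains a dependent $j$-set. Let $n=|E|=\rho_1$.
Averaging over these sets gives $j!f_j\le(1-\delta)n^j$, where
$\delta=1/\binom{u_j}{j}$. Since
$\rho_j^{\,j}\le\rho_1\cdots\rho_j=j!f_j$, we get
$\rho_j\le(1-\delta)^{1/j}n$. Therefore
\[
(j-1)!f_{j-1}=\rho_1\cdots\rho_{j-1}\ge n\rho_j^{\,j-2}
\ge(1-\delta)^{-1/j}\rho_j^{\,j-1}.
\]
With $\gamma=(1-\delta)^{1/(j(j-1))}<1$, this yields
\[
j!f_j=\rho_j\,(j-1)!f_{j-1}\le\gamma\,\bigl((j-1)!f_{j-1}\bigr)^{j/(j-1)}.
\]
As $\gamma$ depends only on $d$ and $j$, the desired inequality follows
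for large $\kappa$ from \eqref{eq:hf} and the asymptotic formula in
Lemma~\ref{macaulay}.
\end{proof}

We come to the main result of this section.

\begin{theorem}\label{thm:large}
For each $d$ there is an integer $n_d$ such that Stanley's conjecture
holds for every matroid $M$ of rank $d$, without loops or coloops, that
has at least $n_d$ elements and satisfies
\begin{itemize}
\item[$(*)$] for each series class $A$, the union of the series classes
with fewer than $|A|$ elements has rank at least $|A|-1$.
\end{itemize}
In particular, this applies if $M$ has no three elements in series.
\end{theorem}

\begin{proof}
Fix $r\le d$ and a number $B\ge0$. We claim that there is
$\kappa=\kappa(r,B)$ such that $h(M)$ is a pure $O$-sequence whenever
$M$ has rank $d$, has no loops or coloops, satisfies $(*)$, and has
$\rho_r\ge\kappa$ and $\rho_{r+1}\le B$. Here $\rho_{d+1}=0$. Implied
constants below depend only on $d$ and $B$.

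The number $\rho_{r+1}$ is the average of $|E\setminus\cl(I)|$ over the
independent $r$-sets $I$. So some flat $F$ of rank $r$ has
$|E\setminus F|\le B$. The independent sets with $r$ elements in $F$
are the unions of a basis of $F$ with an independent set of $M/F$. The
others number at most $2^B(f_0+\dots+f_{r-1})=O(f_r/\kappa)$. If $F$
has $b$ bases, then \eqref{eq:h} gives, coefficient by coefficient,
\begin{equation}\label{eq:approx}
h(M)=b\,t^rh(M/F)+O(f_r/\kappa).
\end{equation}
Together with \eqref{eq:hf}, this shows that $b$ and $h_r$ both equal
$f_r(1+O(1/\kappa))$.

If a cocircuit of size 2 met $F$, it would meet every basis of $F$, and
we would have $b\le2f_{r-1}$. This fails for large $\kappa$, so each
element of $F$ is a series class by itself. The series classes of $M/F$
are those of $M$ lying outside $F$. Listed by increasing size, they
satisfy the hypothesis of Lemma~\ref{flex}, by $(*)$. Hence
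$g=t^rh(M/F)$ is $r$-flexible. As $M/F$ has at most $B$ elements, only
finitely many $g$ can occur, and a single $\varepsilon$ serves for all
of them in Proposition~\ref{crit}. For large $\kappa$, conditions (i),
(ii) and (iii) of that proposition follow from Lemma~\ref{diff},
\eqref{eq:hf} and \eqref{eq:approx}. This proves the claim.

Now put $\kappa_{d+1}=0$ and $\kappa_r=\kappa(r,\kappa_{r+1})$ for
$r=d,\dots,1$, and take $n_d>\max(\kappa_1,2d)$. Since
$\rho_1=|E|\ge\kappa_1$, there is a largest $r\le d$ with
$\rho_r\ge\kappa_r$. Then $\rho_{r+1}\le\kappa_{r+1}$, and the claim
applies.

For the last assertion, note that a basis omits at most one element of
each series class. So at most $2d$ elements lie in classes of size at
least 2. Since $|E|>2d$, the classes of size 1 have rank at least 1,
and $(*)$ holds for all classes of size at most 2.
\end{proof}

\begin{corollary}\label{cor:ten}
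Up to isomorphism, Stanley's conjecture has at most finitely many
loopless counterexamples of rank at most 10.
\end{corollary}

\begin{proof}
It suffices to treat matroids $M$ of rank $d\le10$ without loops or
coloops and with at least $n_d$ elements. By Theorem~\ref{thm:large},
we may assume that $(*)$ fails for a class of size $a$, and then
$a\ge3$. Call a class \emph{long} if it has at least $a$ elements. The
union of the other classes has some rank $k$ with $1\le k\le a-2$. We
show that Corollary~\ref{stretch} applies.

If there is only one long class, then $d=k+a-1\ge2k+1$, so
$d-(a-1)=k\le4$. Otherwise, representatives of any two long classes are
coindependent. If two long classes have at least 7 elements together,
we use these two. So assume that all long classes have size 3, which
forces $k=1$. If three of them have coindependent representatives, we
use these three. If not, the union of the long classes has rank 2 in
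the dual matroid. If there are $\ell$ of them, then
$d=k+3\ell-2=3\ell-1$. Thus $d\le8$, and any two long classes will do.
\end{proof}

We close with what is left open. By Theorem~\ref{thm:five} and
Corollary~\ref{stretch}, a counterexample to Conjecture~\ref{conj}
without coloops has rank at least 6, and it has no series pair if the
rank is exactly 6. Our bound $n_d$ is far too large to reduce any rank
to a feasible computation. We also do not know how to remove $(*)$ in
general. It enters through \eqref{eq:fill}, which needs $j\ge a-1$. A
first case to consider is the direct sum of a large parallel class with
a fixed matroid all of whose series classes are long.

\end{document}
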